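\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Infinitesimal Lipschitz conditions]{The genericity and sufficiency of infinitesimal Lipschitz conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Gaffney's condition $iL_A$ characterizes Lipschitz equisingularity for families of $n$-dimensional isolated hypersurface singularities if and only if $n\le 2$, and that his condition $iL_{m_Y}$ is not generic. For arbitrary families we give a generic condition on $2^n$ points which is equivalent to triviality by Lipschitz vector fields. The number $2^n$ is optimal.
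\end{abstract}

\maketitle

\section{Introduction}

In \cite{G2} Gaffney studied two conditions, $iL_A$ and $iL_{m_Y}$, on a family $X$ of $n$-dimensional isolated hypersurface singularities with parameter space $Y$. Both are integral closure conditions on pairs of points of $X$. His main theorem says that $iL_A$ holds on a dense Zariski open subset of $Y$. He left two questions open. Is $iL_{m_Y}$ generic as well? Is $iL_A$ necessary and sufficient for $X$ to have a Lipschitz stratification, in the sense of Mostowski \cite{M}, with $Y$ as a stratum?

Gaffney and da Silva later extended the genericity of $iL_A$ to arbitrary codimension and non-isolated singularities, and showed that a strengthening of $iL_A$ is sufficient for families of ICIS curves \cite{GS1}. They proved the necessity of $iL_A$ in \cite{GS2}. Here we answer both questions in every dimension, and we prove a genericity theorem for a stronger condition which is sufficient as well as necessary.

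Section 2 contains the tools: integral closure of modules, a lifting lemma modelled on Teissier's idealistic Bertini theorem \cite{T2}, and a complex version of the Brudnyi--Shvartsman finiteness principle for Lipschitz selections \cite{BS}.

In section 3 we define integral closure conditions $iL_r$ on $r$-tuples of points. The first is Verdier's condition W, and the second implies $iL_A$. We also give, for every $n$, a family in which $iL_{m_Y}$ fails at every point of $Y$ (Theorem \ref{notgeneric}).

In section 4 we treat any reduced family with $n$-dimensional fibers. Every $iL_r$ is generic (Theorem \ref{generic}), and $iL_{2^n}$ holds exactly when the constant fields on $Y$ lift to Lipschitz fields tangent to $X$ (Theorem \ref{criterion}). Mostowski's theorem already gives such lifts at generic points. We obtain a criterion at each point, and it follows that the exact locus where the lifts exist is Zariski open.

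In section 5 we show that the answer to Gaffney's second question is yes for $n\le2$ (Theorem \ref{low}). The new step is that $iL_A$ forces generic Zariski equisingularity. The stratification is then supplied by Parusi\'nski and P\u aunescu \cite{PP}. Neumann and Pichon \cite{NP} announced that constant Lipschitz geometry implies Zariski equisingularity for normal surfaces. Our hypothesis is a priori much weaker than a trivialization, and we do not use their result.

In section 6 we show that the answer is no for every $n\ge3$: the condition $iL_A$ can hold although the fibers are not bi-Lipschitz homeomorphic (Theorem \ref{counter}). We also show that $2^n$ cannot be lowered in Theorem \ref{criterion}, and that even isolated hypersurface singularities require at least $2^{n-1}$ points (Theorem \ref{sharp}).

Two matters remain open for $n\ge3$. We do not determine the best number between $2^{n-1}$ and $2^n$ for isolated hypersurface singularities. We also do not decide whether Lipschitz lifts always come from a Mostowski stratification.

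\section{Integral closure of modules and two lemmas}

An \emph{arc} is a holomorphic map germ from $(\C,0)$, with parameter $\tau$. We write $A\lesssim B$ for $A\le CB$, where $C$ does not depend on the points considered. Along an arc, $C$ may depend on the arc.

Let $Z$ be a reduced analytic set, $A$ a holomorphic matrix on $Z$, $M$ the module generated by its columns, and $h$ a holomorphic vector. By definition, $h\in\overline M$ at $q$ if $h\circ\phi\in\phi^*M$ for every arc $\phi$ at $q$.

\begin{Prop}\label{ic}
The following are equivalent:
\begin{enumerate}
\item $h\in\overline M$ at $q$;
\item $A(p)s=h(p)$ has solutions $s$ which are uniformly bounded for $p$ near $q$;
\item along each arc at $q$, this system has solutions which stay bounded as $\tau\to0$.
\end{enumerate}
It suffices to check (2) for a dense set of $p$. The points $q$ where the conditions fail form an analytic set.
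\end{Prop}

\begin{proof}
Diagonalizing $A\circ\phi$ over $\C\{\tau\}$ shows that (1) and (3) are equivalent. By \cite[Prop.~1.11]{G1}, (1) means that $|\psi h(p)|\lesssim|\psi A(p)|$ for all row vectors $\psi$ and all $p$ near $q$. By duality this is (2). Bounded solutions pass to limits, and $\overline M$ is coherent \cite[\S1]{G1}.
\end{proof}

The next lemma isolates the argument of Teissier \cite{T2} which is also used in \cite{G2}.

\begin{lem}\label{lift}
Let $\lambda:Z\to\C^k$ be holomorphic, and let $g_1,\dots,g_s$ be holomorphic vector valued maps on $Z$. There is a null set $\Sigma\subset\C^k$ with the following property. If $\lambda(q)\notin\Sigma$, then for all $p$ in a dense set of smooth points near $q$, and all unit vectors $e\in\C^k$, there is $\theta\in T_pZ$ with
$$d\lambda(\theta)=e,\qquad |\theta|\lesssim1,\qquad |dg_\nu(\theta)|\lesssim|g_\nu(p)|\quad\text{for all }\nu.$$
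\end{lem}

\begin{proof}
Cover $Z$ by countably many relatively compact open sets. Over each, take a resolution on which the ideal generated by the entries of each $g_\nu$ is locally zero or generated by a monomial in one normal crossings divisor $E$. Let $\Sigma$ consist of the critical values of $\lambda$ on the resolutions and on all intersections of components of $E$. By Sard's theorem it is null.

At a point over $q$, the components of $\lambda$ and the local equations of $E$ are part of a coordinate system. The field $\sum e_j\partial/\partial\lambda_j$ kills the monomials, so its image in $Z$ has the stated properties. Finitely many such charts cover the fiber over $q$.
\end{proof}

Let $(\mathcal M,\rho)$ be a pseudometric space, and let $A(p)\subset\C^N$, $p\in\mathcal M$, be nonempty complex affine subspaces. A \emph{selection} is a map $f$ with $f(p)\in A(p)$. For real subspaces the next lemma is due to Brudnyi and Shvartsman \cite{BS}; see also \cite{PR}. Their statement would give $2^{2d+1}$ points here, so we adapt their proof to complex subspaces.

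\begin{lem}\label{finite}
Suppose $\dim_\C A(p)\le d$ for all $p$. If every set of at most $2^{d+1}$ points has a $1$-Lipschitz selection, then $\mathcal M$ has a Lipschitz selection, with constant depending only on $d$ and $N$.
\end{lem}

\begin{proof}
The case $d=0$ is trivial, and we use induction. Let $V_p$ be the direction of $A(p)$ and $P_p$ the orthogonal projection onto $V_p$. For each ordered pair $(p,q)$ choose $s\in A(p)$ and $s'\in A(q)$ with $|s-s'|\le\rho(p,q)$. Choose an orthonormal basis $e_i$ of $V_p$ such that the vectors $(1-P_q)e_i$ are orthogonal, of lengths $\sigma_i$. For each triple $\alpha=(p,q,i)$ with $\sigma_i>0$ put
$$p_\alpha=p,\qquad L_\alpha=\{a\in A(p):\langle a-s,e_i\rangle=0\},\qquad r_\alpha=2\rho(p,q)/\sigma_i.$$
A $1$-Lipschitz selection $f$ on $\{p,q\}$ has $|(1-P_q)(f(p)-s)|\le2\rho(p,q)$. Hence $\operatorname{dist}(f(p),L_\alpha)\le r_\alpha$.

Give distinct triples the distance $\rho(p_\alpha,p_\beta)+r_\alpha+r_\beta$. Any $2^d$ triples involve at most $2^{d+1}$ points. Projecting a selection on these points to the $L_\alpha$ gives a $1$-Lipschitz selection on the triples. Since $\dim L_\alpha\le d-1$, induction gives a $K$-Lipschitz selection $g(\alpha)\in L_\alpha$ on all triples. In each real coordinate put
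$$h(p)=\inf_\alpha\bigl(g(\alpha)+Kr_\alpha+K\rho(p,p_\alpha)\bigr),$$
with $h=0$ if there are no triples. Then $h$ is Lipschitz and $|h(p_\alpha)-g(\alpha)|\lesssim r_\alpha$. Let $f(p)$ be the orthogonal projection of $h(p)$ to $A(p)$.

Take $p,q$ with $\dim V_p\ge\dim V_q$. For each triple $\alpha=(p,q,i)$,
$$|\langle f(p)-s,e_i\rangle|=|\langle h(p)-g(\alpha),e_i\rangle|\lesssim r_\alpha.$$
Hence $|(1-P_q)(f(p)-f(q))|\lesssim\rho(p,q)$. Next,
$$P_q(f(p)-f(q))=P_q(1-P_p)(f(p)-h(p))+P_q(h(p)-h(q)).$$
Let $\sigma=\|(1-P_q)P_p\|=\max\sigma_i$. Our assumption on dimensions gives $\|P_q(1-P_p)\|\le\sigma$. If $\sigma>0$, the triple realizing $\sigma$ gives $|f(p)-h(p)|\le|g(\alpha)-h(p)|\lesssim\rho(p,q)/\sigma$. So both terms are $\lesssim\rho(p,q)$.
\end{proof}

\section{The definition of the $iL$ conditions}

\noindent{\it Setup.} Let $X\subset\C^N\times\C^k$ be a reduced analytic germ of dimension $n+k$, $n\ge1$, containing $Y=0\times\C^k$. We write $p=(z,y)$ for its points and $X_y$ for its fibers. Let $F$ be a vector of generators of the ideal of $X$, with Jacobian blocks $F_z$ and $F_y$. We say that $X$ is a \emph{family of isolated hypersurface singularities} if $N=n+1$, the singular set of $X$ is $Y$, and each $F(\cdot,y)$ has an isolated singularity at $0$.

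\medskip

We recall the conditions of \cite{G2} for such a family. For a function $h$ on $X$ put $h_D=(h(p),h(p'))$, where $(p,p')\in X\times_YX$. The \emph{double} $I_D$ of an ideal $I$ is generated by the $h_D$ with $h\in I$. Let $m_Y=(z_1,\dots,z_N)$, and let $J_z(F)$ be generated by the $F_{z_i}$. The conditions are
$$iL_A:\ (F_{y_j})_D\in\overline{J_z(F)_D},\qquad\quad iL_{m_Y}:\ (F_{y_j})_D\in\overline{(m_YJ_z(F))_D},$$
for all $j$. The module $J_z(F)_D$ is generated by the $(F_{z_i})_D$ and the $(0,(z_l-z_l')F_{z_i}(p'))$. So by Proposition \ref{ic}, $iL_A$ says that for $p,p'$ in the same fiber there are $N\times k$ matrices $a,a'$ with
\begin{equation}\label{iLA}
\begin{gathered}
F_y(p)+F_z(p)a=F_y(p')+F_z(p')a'=0,\\
|a|,|a'|\lesssim1,\qquad|a-a'|\lesssim|z-z'|.
\end{gathered}
\end{equation}
This suggests the following definition in the general setup.

\begin{definition}
The family satisfies $iL_r$ at the origin if for all points $p_i=(z_i,y_i)\in X$, $1\le i\le r$, near the origin there are $N\times k$ matrices $a_i$ with
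\begin{equation}\label{iLr}
F_y(p_i)+F_z(p_i)a_i=0,\qquad|a_i|\lesssim|z_i|,\qquad|a_i-a_l|\lesssim|p_i-p_l|.
\end{equation}
A \emph{Lipschitz lift} is a Lipschitz matrix $a$, defined near $0$ in $\C^{N+k}$, with $a=0$ on $Y$ and $F_y+F_za=0$ on $X$.
\end{definition}

A Lipschitz lift gives every $iL_r$. Also $iL_{r+1}$ implies $iL_r$, $iL_2$ implies $iL_A$, and $iL_1$ is condition W.

Each $iL_r$ is an integral closure condition. Indeed, write
$$a_i=\sum_\nu z_{i\nu}b_{i\nu},\qquad a_i-a_l=\sum_\nu(p_i-p_l)_\nu c_{il\nu}.$$
Together with $F_y(p_i)+F_z(p_i)a_i=0$, this is a linear system in the unknowns $b,c$ with holomorphic coefficients on $X^r$. Condition $iL_r$ asks for bounded solutions. By Proposition \ref{ic} it can be checked on a dense set or along arcs, and it fails on an analytic subset of $Y$.

We now answer the first question of \cite{G2}.

\begin{theorem}\label{notgeneric}
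For every $n\ge1$, the condition $iL_{m_Y}$ fails at every point of the parameter space $\C-\{0,1\}$ of the family
$$F=(u^2-x^3)(u^2-yx^3)+w_1^2+\dots+w_{n-1}^2.$$
\end{theorem}

\begin{proof}
Fix $y=c^2$. In $X_y\cap\{w=0\}$ take the arcs
$$\phi_1:(x,u)=(c^2\tau^2,c^3\tau^3),\qquad\phi_2:(x,u)=(\tau^2,c\tau^3).$$
Put $g=xF_u$, which vanishes identically on neither arc. On both arcs $u/x=c\tau$ and $F_x/F_u=-\frac32c\tau$, while the $w_l$ and $F_{w_l}$ vanish. So for each product $h$ of a fiber coordinate and a partial derivative in the fiber, $h/g$ is the same holomorphic function of $\tau$ on both arcs.

Since $\phi_1-\phi_2=O(\tau^2)$, it follows that the linear form
$$(A,B)\mapsto A/(g\circ\phi_1)-B/(g\circ\phi_2)$$
maps the pullback of $(m_YJ_z(F))_D$ into the ideal $(\tau^2)$. But $F_y=-x^3(u^2-x^3)$ vanishes on $\phi_1$, and $F_y/g=-x^2/2u=-\tau/2c$ on $\phi_2$. So the form sends $(F_y)_D$ to $\tau/2c\notin(\tau^2)$.
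\end{proof}

By Mostowski's existence theorem \cite{M}, this example also shows that $iL_{m_Y}$ is not necessary for $Y$ to be a stratum of a Lipschitz stratification.

\section{The genericity theorem and the criterion}

In this section $X$ is any family as in the setup.

\begin{theorem}\label{generic}
For each $r$, the points of $Y$ at which $iL_r$ holds form a dense Zariski open set.
\end{theorem}

\begin{proof}
The failure locus is analytic, so it is enough to show that it is null. Apply Lemma \ref{lift} to $Z=X^r$, with $\lambda$ the parameter $y_1$ of the first point, and with the maps $z_i$ and $p_i-p_l$. Let $p=(0,y)$ with $y\notin\Sigma$, and let $e$ run through a basis of $\C^k$. For a dense set of tuples near $(p,\dots,p)$ we get bounded matrices $V_i$, with $z$-block $\alpha_i$ and $y$-block $B_i$, such that
$$dF(p_i)V_i=0,\quad B_1=I,\quad|\alpha_i|\lesssim|z_i|,\quad|V_i-V_l|\lesssim|p_i-p_l|.$$
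All the $B_i$ are close to $I$, and $a_i=\alpha_iB_i^{-1}$ satisfies \eqref{iLr}.
\end{proof}

\begin{rem}\label{extra}
Let $g$ consist of some of the fiber coordinates. Add the maps $g(p_i)$ to the list in this proof. Then for almost all $y$ we may also require the corresponding rows of $a_i$ to be $\lesssim|g(p_i)|$.
\end{rem}

\begin{theorem}\label{criterion}
The family has a Lipschitz lift at the origin if and only if it satisfies $iL_{2^n}$ there.
\end{theorem}

\begin{proof}
Assume $iL_r$ with $r=2^n$. A direct use of Lemma \ref{finite} would need $2^{n+1}$ points, so we first remove the radial direction. Use the maximum norm, and let $x=z_\nu$ be one of the fiber coordinates.

\smallskip
\noindent{\it Claim.} For points of $X$ near $0$ in the cone $|z|\le2|x|$, we can solve \eqref{iLr} with $dx(a_i)=0$. Moreover $dx$ is nonzero on $\ker F_z(p)$ at every such point $p\notin Y$.
\smallskip

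Substitute $z=x\zeta$. The set $\{x=0,\ y=0,\ |\zeta|\le2\}$ is compact. By Proposition \ref{ic}, the first assertion may therefore be checked along arcs $p_i(\tau)\to0$ with $|z_i|\lesssim|x_i|$. Let $a_i$ solve \eqref{iLr} along such arcs, and put
$$\eta_i=\tau\dot z_i-a_i\,\tau\dot y_i.$$
Differentiating $F(p_i)=0$ gives $F_z(p_i)\eta_i=0$. Every holomorphic germ $g$ satisfies $|\tau\dot g|\lesssim|g|$, so
$$|\eta_i|\lesssim|x_i|,\qquad|\eta_i-\eta_l|\lesssim|p_i-p_l|.$$
Also $dx(\eta_i)=\tau\dot x_i+o(|x_i|)$, so $|x_i|\lesssim|dx(\eta_i)|$.

Let $\rho_i$ be the row vector $dx(a_i)/dx(\eta_i)$, with $\rho_i=0$ if $x_i\equiv0$. It is bounded. If $|x_l|\lesssim|x_i|$ and $x_i\not\equiv0$, then
$$|\rho_i-\rho_l|=\frac{|dx(a_i-a_l)-\rho_l\,dx(\eta_i-\eta_l)|}{|dx(\eta_i)|}\lesssim\frac{|p_i-p_l|}{|x_i|}.$$
Hence the matrices $a_i-\eta_i\rho_i$ satisfy \eqref{iLr} and are killed by $dx$. If the second assertion failed arbitrarily near $0$, it would fail along an arc, since it is a rank condition. The vector $\eta_1$ excludes this. The claim is proved.

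Let $\mathcal M$ be the union of $Y$ and the smooth points of $X$ in the cone, near $0$. Fix $j$. Put $A(p)=\{0\}$ on $Y$, and elsewhere put
$$A(p)=\{v\in\C^N:F_{y_j}(p)+F_z(p)v=0,\ dx(v)=0\}.$$
At a smooth point, $T_pX$ maps onto $\C^k$ by $iL_1$, so $\dim\ker F_z(p)\le n$. By the claim, $\dim A(p)\le n-1$, and any $2^n$ points have a selection with a uniform Lipschitz constant. Lemma \ref{finite} gives a Lipschitz selection on $\mathcal M$. Extend it to a Lipschitz map on $\C^{N+k}$, and take these maps as the columns of a matrix $a^\nu$. Then $|a^\nu|\lesssim|z|$.

Let $\chi_\nu(z)$ be a smooth partition of unity on $\C^N-\{0\}$, homogeneous of degree $0$, subordinate to the cones $|z|<2|z_\nu|$. Since $|d\chi_\nu|\lesssim1/|z|$, the matrix $a=\sum\chi_\nu a^\nu$ is Lipschitz. It satisfies $F_y+F_za=0$ at the smooth points of $X$, hence on $X$. The converse is clear.
\end{proof}

\begin{cor}
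The set of points of $Y$ at which a Lipschitz lift exists is Zariski open and dense. At these points every $iL_r$ holds, and the pair $(X,Y)$ is ambiently bi-Lipschitz trivial over $Y$.
\end{cor}

\begin{proof}
Only the triviality needs proof. The lift gives $2k$ real Lipschitz fields which lift the real coordinate fields of $Y$. They are tangent to $Y$ and to the smooth part of $X$, and their flows are bi-Lipschitz.

A trajectory starting at a smooth point stays in $X$ until it meets the singular set. On a component of complex dimension $d$, the starting points of trajectories which do meet it have Hausdorff dimension at most $2d-1$. By density the flows preserve $X$. Their composition is the trivialization.
\end{proof}

\section{Families of curves and surfaces}

\begin{theorem}\label{low}
For a family of isolated hypersurface singularities with $n\le2$, the following are equivalent at the origin.
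\begin{enumerate}
\item $iL_A$ holds.
\item For $n=1$, the Milnor number of $X_y$ is constant. For $n=2$, the discriminant curves of a generic linear projection $X_y\to\C^2$ have constant Milnor number.
\item $X$ has a Lipschitz stratification with $Y$ as a stratum.
\item There is a Lipschitz lift.
\end{enumerate}
\end{theorem}

For $n=2$, condition (2) is generic linear Zariski equisingularity. We use four known results.

\begin{itemize}
\item A stratification is Lipschitz if and only if stratified Lipschitz vector fields extend from any set lying between two consecutive skeleta to the larger skeleton, with control of the constants \cite[Prop.~1.5]{P}.
\item A generically linearly Zariski equisingular family of surfaces in $\C^3$ has a Lipschitz stratification with $Y$ as a stratum \cite[Thm.~2.1]{PP}.
\item A family of isolated hypersurface singularities with constant Milnor number is equimultiple \cite{FP}.
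\item If $f$ and $f|_{x=0}$ have isolated singularities, with Milnor numbers $\mu$ and $\mu'$, then the ideal generated by $f$ and its partials in the variables other than $x$ has colength $\mu+\mu'$ \cite[II.1.2]{T1}. We call this Teissier's formula.
\end{itemize}

The main work is to show that (1) implies (2). Suppose for now that $k=1$ and that $iL_A$ holds. Then $|F_y|\lesssim|F_z|$ on $X$, so each $X_y-\{0\}$ is smooth.

Let $\Lambda$ be the closure of the set of $(z,y,\xi,H)$ with $(z,y)\in X-Y$ and $(\xi,-H)$ a multiple of $(F_z,F_y)$. This is the conormal space of $X$. Thus $\xi\cdot dz=H\,dy$ along every arc of $\Lambda$, and $|H|\lesssim|\xi|$. Over two smooth points of one fiber, \eqref{iLA} gives $H=\xi\cdot a$ and $H'=\xi'\cdot a'$. Hence
$$|H-H'|\lesssim|\xi-\xi'|+|\xi||z-z'|.$$
Since $y$ is an open map on $\Lambda$, this extends by continuity to all pairs of points of $\Lambda$ with the same $y$.

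Let $\Pi$ be the analytic set of pairs with the same $y$ and the same $\xi\ne0$, and put $\delta=\xi\cdot(z-z')$. On $\Pi$ we have
\begin{equation}\label{delta}
|H-H'|\lesssim|\xi||z-z'|,\qquad d\delta=(H-H')\,dy+(z-z')\cdot d\xi.
\end{equation}
The second identity is a form of the key formula for polar curves in \cite{BH} and \cite{T3}. Call a point of $\Pi$ with $z\ne z'$ a \emph{parallel pair}.

\begin{lem}\label{parallel}
(a) For almost every covector $\xi_0$, there is no parallel pair with $(z,z',y)$ near $0$ and $\xi$ near $\xi_0$.

(b) Take linear coordinates $(x,u)$ or $(x,u,w)$ such that $dx$ satisfies (a). If $n=1$, no parallel pair near the origin has $x=x'$ and $\xi=du-T\,dx$ with $T\in\C$. If $n=2$, then for almost every $b\in\C$ the same holds with $\xi=du-b\,dw-T\,dx$.
\end{lem}

\begin{proof}
Let $Z$ be the closure in $\Pi$ of the set of parallel pairs in question, with $\xi$, $b$ and $T$ free to vary. In (b), part (a) shows that $T$ is bounded on pairs near the origin when $b$ is bounded. So if the statement fails, $Z$ contains a point $q$ with $z=z'=0$ and $y=0$, at the given value of $\xi_0$ or $b$.

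We claim that, for almost all these values,
\begin{equation}\label{sep}
|z-z'|\lesssim|\delta|\quad\text{on $Z$ near $q$.}
\end{equation}
For (a), apply Lemma \ref{lift} with $\lambda=\xi$ and the functions $\delta$ and $y$. Evaluating \eqref{delta} on $\theta$ gives
$$|(z-z')\cdot e|\lesssim|\delta|+|y||z-z'|$$
for all unit vectors $e$, and \eqref{sep} follows. For (b) with $n=1$, we have $z-z'=(0,\delta)$. For (b) with $n=2$, take $\lambda=b$. Here $(z-z')\cdot d\xi=-(w-w')\,db$, so $|w-w'|\lesssim|\delta|+|y||z-z'|$. Since $u-u'=\delta+b(w-w')$, we again get \eqref{sep}.

Now take an arc of $Z$ at $q$ with $z\not\equiv z'$. By \eqref{delta} and \eqref{sep}, $|\dot\delta|\lesssim|z-z'|\lesssim|\delta|$. As $\delta(0)=0$, this forces $\delta\equiv0$. Then $z\equiv z'$, a contradiction.
\end{proof}

Choose coordinates as in the lemma, such that $X_0\cap\{x=0\}$ has an isolated singularity. If $n=1$, let $\pi$ be the identity and $\Delta_y=X_y$. If $n=2$, replace $u$ by $u-bw$, put $\pi=(x,u)$, and let $\Delta_y$ be the discriminant curve of $\pi|X_y$. The kernels of the projections so obtained are dense in $\mathbb P^2$. We may therefore also assume that the $w$-axis is not in the tangent cone of $X_0$ and that $\Delta_0$ is reduced, as both hold for generic kernels \cite[Ch.~V]{T3}.

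\begin{Prop}\label{disc}
The Milnor number of $\Delta_y$ at the origin is constant.
\end{Prop}

\begin{proof}
Fix a small $y\ne0$. For $q\in\Delta_y$, let $m_q$ be the intersection number at $q$ of $\Delta_y$ with the vertical line $x=\mathrm{const}$. Let $m$ and $m'$ be these numbers at the origin for $\Delta_0$ and $\Delta_y$.

\smallskip
\noindent{\it Step 1. Either $m'=m$, or $m'=m-1$ and $x|X_y$ has a critical point $z_1$ with $\pi(z_1)\ne0$.}

Let $t$ be the number of critical points of $x$ on $X_y-\{0\}$, counted with multiplicity. A generic nearby linear form has at least $t$ distinct critical points, and any two of them form a parallel pair. So $t\le1$ by Lemma \ref{parallel}(a).

Let $\mu(y)$ and $\mu'(y)$ be the Milnor numbers of $X_y$ and $X_y\cap\{x=0\}$. Teissier's formula and conservation of number give
$$\bigl(\mu(0)-\mu(y)\bigr)+\bigl(\mu'(0)-\mu'(y)\bigr)=t\le1,$$
and both terms are nonnegative. If $n=1$, then $m-m'=\mu'(0)-\mu'(y)\le t$, which proves the assertion.

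If $n=2$, one of $\mu$ and $\mu'$ is constant. So one of the families $X_y$ and $X_y\cap\{x=0\}$ is equimultiple. In either case $F(0,0,w,y)$ is $w^e$ times a unit, where $e$ is the multiplicity of $X_0$. Thus $\pi^{-1}(0)\cap X_y=\{0\}$. Teissier's formula for the plane sections gives $m=\mu'(0)+e-1$ and $m'=\mu'(y)+e-1$. Again $m-m'\le t$.

\smallskip
\noindent{\it Step 2. A count of zeros and poles.}

Let $u_1(x),\dots,u_m(x)$ be the sheets of $\Delta_y$, with slopes $T_i=du_i/dx$. The product
$$R(x,y)=\prod_{i\ne j}\frac{T_i-T_j}{u_i-u_j}$$
is meromorphic. For $y=0$, each factor has order $-1$ at $x=0$. By the argument principle, the orders of $R(\cdot,y)$ in a small disc sum to $-m(m-1)$.

Expand the sheets in Puiseux series at a point $x_0$. If $u_i(x_0)=u_j(x_0)$, the factor $(i,j)$ has order $-1$. Suppose instead that $u_i(x_0)\ne u_j(x_0)$. Each sheet lifts to $X_y$, and to the critical locus of $\pi$ if $n=2$. Along the lift, $du-T_i\,dx$ is conormal to $X_y$. Let $x\to x_0$. If $T_i(x_0)$ and $T_j(x_0)$ were equal and finite, we would get a parallel pair excluded by Lemma \ref{parallel}(b). If both were infinite, we would get one with $\xi=dx$, excluded by (a). So the factor has order $\le0$. Therefore
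\begin{equation}\label{count}
m(m-1)=\sum_qm_q(m_q-1)+P,
\end{equation}
where $P\ge0$ is the total order of the poles of the factors with $u_i(x_0)\ne u_j(x_0)$.

\smallskip
\noindent{\it Step 3. We show that $\sum_{q\ne0}(\mu(\Delta_y,q)+m_q-1)=m-m'$.}

If $m'=m$, then \eqref{count} gives $m_q=1$ for all $q\ne0$, and the sum is $0$.

Suppose $m'=m-1$, and put $q_1=\pi(z_1)=(x_1,v_1)$. Take a branch through $z_1$ of the curve $X_y$ if $n=1$, or of the critical locus of $\pi$ if $n=2$. Along it $F_x\,dx+F_u\,du=0$, with $F_u(z_1)=0\ne F_x(z_1)$. So its image is a branch of $\Delta_y$ with vertical tangent. Parametrize this branch primitively by $x-x_1=s^\alpha$, with $u-v_1$ of order $\beta<\alpha$ in $s$.

Its $\alpha$ slopes have poles of total order $\alpha-\beta\ge1$. The $m-m_{q_1}$ sheets not passing through $q_1$ have finite slope at $x_1$. Hence $P\ge2(m-m_{q_1})$, and \eqref{count} gives
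$$0\ge(m_{q_1}-1)(m_{q_1}-2)+\sum_{q\ne0,q_1}m_q(m_q-1).$$
Since $m_{q_1}\ge\alpha\ge2$, we get $m_{q_1}=\alpha=2$ and $\beta=1$, and $m_q=1$ for the other $q\ne0$. So $q_1$ is a smooth point, and the sum is $1$.

\smallskip
Finally, Teissier's formula and conservation of number give
$$\mu(\Delta_0,0)+m-1=\sum_q\bigl(\mu(\Delta_y,q)+m_q-1\bigr)=\mu(\Delta_y,0)+m-1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
(1)$\Rightarrow$(2). Now $k$ is arbitrary. Condition \eqref{iLA} restricts to every line $L$ through $0$ in $Y$. For $n=1$, Proposition \ref{disc} shows that the analytic $\mu$-constant locus contains all these lines.

For $n=2$, let $\nu(\pi,y)$ be the Milnor number of the discriminant at the origin. Take $\pi_0$ in the Zariski open set of transverse projections where $\nu(\pi,0)$ has its least value $\nu_0$. Near $(\pi_0,0)$ we have $\nu\le\nu_0$, and $\{\nu=\nu_0\}$ is a closed analytic set. For each $L$, Proposition \ref{disc} shows that it contains $\{\pi\}\times L$ for a dense set of $\pi$. So it is a neighborhood of $(\pi_0,0)$.

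(2)$\Rightarrow$(3). For $n=2$ this is \cite[Thm.~2.1]{PP}. For $n=1$ it is classical, compare \cite{PT}, and we recall the reason. By Puiseux's theorem with parameters, in transverse coordinates the roots $u_i(x,y)$ are $O(x)$ and differ by powers of $x$ times units. So the tangent fields $v_j$ and $v_0$ on $X$ which lift $\partial/\partial y_j$ and $x\,\partial/\partial x$ from $(x,y)$-space are Lipschitz. A stratified field $v$ equals $\sum dy_j(v)v_j+dx(v)v_0/x$, and $dx(v)=0$ on $Y$. Extending the Lipschitz functions $dy_j(v)$ and $dx(v)$ extends $v$. Thus $\{X-Y,Y\}$ is a Lipschitz stratification.

(3)$\Rightarrow$(4). Extend the fields $\partial/\partial y_j$ from $Y$ to stratified Lipschitz fields. If $\alpha$ and $B$ are their $z$-block and $y$-block, any Lipschitz extension of $\alpha B^{-1}$ is a Lipschitz lift.

(4)$\Rightarrow$(1) follows from \eqref{iLA}.
\end{proof}

\section{Families of higher dimension}

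In this section $k=1$, and the fiber coordinates are $(z,w)$ with $z=(x,u)$ and $x,w\in\C$. We first note a reduction.

\begin{lem}\label{cluster}
Suppose $|w|\lesssim|z|$ on $X$. To prove $iL_r$, it suffices to solve \eqref{iLr} along arcs of at most $r$ points whose coordinates $z_i(\tau)$ are nonzero and have the same initial term.
\end{lem}

\begin{proof}
Group the points of an arbitrary arc by initial term, and solve in each group. Put $a_i=0$ if $z_i\equiv0$. For points in different groups, $|a_i|+|a_l|\lesssim|z_i|+|z_l|\lesssim|z_i-z_l|$.
\end{proof}

\begin{theorem}\label{counter}
For every $n\ge3$ there is a weighted homogeneous family of isolated hypersurface singularities in $\C^{n+1}$ with the following properties. It satisfies $iL_{n-1}$, hence W and $iL_A$. For small $y\ne0$, the germs $(X_0,0)$ and $(X_y,0)$ are not bi-Lipschitz homeomorphic for the outer metric. In particular, $Y$ is not a stratum of any Lipschitz stratification.
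\end{theorem}

\begin{proof}
We arrange for the branch loci of $n$ folds, lying on different sheets, to become concurrent at $y=0$. Let $u\in\C^{n-1}$. Put $L_i=u_i$ for $i<n$, and $L_n=yx-u_1-\dots-u_{n-1}$. Define
$$F=\prod_{i=1}^n\bigl((w-ix^2)^2-x^3L_i\bigr)+\sum_{j=1}^{2n}g_j(z)w^{2n-j},$$
where $g_j$ is a generic form of degree $2j$ in $z$ lying in the ideal $(u)^2$. Then $F$ is monic of degree $2n$ in $w$. It is weighted homogeneous when $z$ has weight $1$ and $w$ has weight $2$. So $|w|\lesssim|z|^2$ on $X$.

\smallskip
\noindent{\it Transversality.} Stratify the monic polynomials of degree $2n$ by the multiplicities of their roots. The normal space to the stratum through $f$ is $R_f=\C[w]/(f,f')$. Its dimension is $2n$ minus the number of distinct roots.

Take $z_0\ne0$ and $f=F(z_0,\cdot,0)$. Where $u\ne0$ the values of the $g_j$ are arbitrary. So by Sard's theorem, for generic $g_j$, the $F_{z_l}$ span $R_f$ at all such $z_0$.

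At $z_0=(1,0)$ we have $f=\prod(w-i)^2$, and $R_f=\C^n$ by evaluation at the roots. At the root $i$, the derivatives of $F$ in $(u,y)$ are a nonzero multiple of those of $L_i$. Any $n-1$ of the $L_i$ are independent in $u$, and all $n$ are independent in $(u,y)$.

So for every $z_0\ne0$ and every set $I$ of at most $n-1$ roots of $f$, the $F_{z_l}$ span the summand of $R_f$ supported on $I$. In particular $X_y-\{0\}$ is smooth for $y=0$, and for small $y$ by homogeneity. By the preparation theorem and Nakayama's lemma, the $F_{z_l}$ generate $\bigoplus_{w_0\in I}\cO_{(z_0,w_0,0)}/(F,F_w)$ over $\cO_{(z_0,0)}$. Hence
\begin{equation}\label{local}
F_y+F_z\,a(z,y)+F_w\,b(z,w,y)=0\quad\text{on }X
\end{equation}
near the points $(z_0,w_0,0)$, $w_0\in I$. Here $a$ and $b$ are holomorphic, and $a$ does not depend on the root.

\smallskip
\noindent{\it The condition $iL_{n-1}$.} Take at most $n-1$ arcs as in Lemma \ref{cluster}. Write $z_i=\tau^e\zeta_i$ with $\zeta_i(0)=z_0\ne0$, and $w_i=\tau^{2e}\omega_i$. Use \eqref{local} with $I=\{\omega_i(0)\}$. By homogeneity, the vectors
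$$a_i=\bigl(\tau^ea(\zeta_i,y_i),\ \tau^{2e}b(\zeta_i,\omega_i,y_i)\bigr)$$
solve the equations in \eqref{iLr}. They satisfy $|a_i|\lesssim|z_i|$ and
$$|a_i-a_l|\lesssim|\tau^e||\zeta_i-\zeta_l|+|\tau^{2e}||\omega_i-\omega_l|+|y_i-y_l|\lesssim|p_i-p_l|.$$

\smallskip
\noindent{\it The fibers.} We claim that for small $y\ne0$ and every $z\ne0$, the polynomial $F(z,\cdot,y)$ has at least $n+1$ distinct roots. By homogeneity and compactness it is enough to work near each $(z_0,0)$.

If $u\ne0$ at $z_0$, Euler's relation gives a linear relation among the $n$ generators $F_{z_l}$ of $R_f$. So $\dim R_f\le n-1$, and there are at least $n+1$ roots at $(z_0,0)$ and nearby. Near $z_0=(1,0)$, a polynomial with at most $n$ roots lies in the stratum of $n$ double roots, which has codimension $n$. The map $(u,y)\mapsto F(1,u,\cdot,y)$ from $\C^n$ is transverse to this stratum at $0$, so meets it only there. This proves the claim.

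Fix such a $y$, and let $\pi(z,w)=z$. On each fiber $\pi$ is finite and open, so every component of the preimage of a ball maps onto the ball. By the claim, compactness and homogeneity, there is $\eps_1>0$ such that for all $z\ne0$ the set
$$W(z)=X_y\cap\pi^{-1}B(z,\eps_1|z|)$$
has at least $n+1$ components. Each of them meets $\pi^{-1}(z)$. On the other hand, for $s>0$ the set $U=X_0\cap\pi^{-1}B((s,0),\eps s)$ has at most $n$ components, since there are $n$ points over $(s,0)$.

Suppose $h:(X_0,0)\to(X_y,0)$ is bi-Lipschitz. Take $p\in X_0$ over $(s,0)$ and put $z=\pi(h(p))$, so that $|z|$ is comparable to $s$. The diameter of $U$ is $\lesssim\eps s+s^2$. Hence $h(U)\subset W(z)$ if $\eps$ and $s$ are small. The set $X_y\cap\pi^{-1}(z)$ contains $h(p)$ and has diameter $\lesssim s^2$. So it lies in $h(U)$ once $s$ is small compared with $\eps$. Thus $h(U)$ has at most $n$ components but meets at least $n+1$ components of $W(z)$, a contradiction.
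\end{proof}

We turn to the number of points in Theorem \ref{criterion}. The construction follows the doubling in the proof of Lemma \ref{finite}; for abstract selection problems, sharpness was shown in \cite{BS}. Let $u\in\C^m$. For $\eps\in\{0,1\}^m$ put $|\eps|=\sum\eps_j$ and
$$\ell_\eps(u)=\sum_{j=1}^mx^{m-j}\eps_{j+1}\cdots\eps_m\,u_j,\qquad w_\eps=\sum_{j=1}^m\eps_jx^{j+2}.$$
If $\eps$ and $\eps'$ first differ at the index $j$, then $w_\eps-w_{\eps'}$ has order $j+2$ in $x$. Put $\gamma_0=2$ and $\gamma_\eps=1$ for $\eps\ne0$, so that $\sum(-1)^{|\eps|}/\gamma_\eps=-\frac12$.

\begin{lem}\label{tree}
(a) If vectors $a_\eps(x)\in\C^m$ satisfy $|a_\eps-a_{\eps'}|\lesssim|w_\eps-w_{\eps'}|$, then $\sum(-1)^{|\eps|}\ell_\eps(a_\eps)=O(x^{m+2})$.

(b) Given functions $f_j:\{0,1\}^{j-1}\to\C$, $1\le j\le m$, let $a_\eps(f)$ be the vector with components $x^{j+1}f_j(\eps_1,\dots,\eps_{j-1})$. Then
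$$|a_\eps(f)-a_{\eps'}(f)|\lesssim|f||w_\eps-w_{\eps'}|,\qquad\ell_\eps(a_\eps(f))=x^{m+1}g_f(\eps),$$
with $g_f$ independent of $x$. For each $\eps^*$, the linear map $f\mapsto(g_f(\eps))_{\eps\ne\eps^*}$ is bijective.
\end{lem}

\begin{proof}
(a) The coefficient of $u_j$ in $\ell_\eps$ is $O(x^{m-j})$ and does not involve $\eps_j$. In the terms coming from $u_j$, pair each $\eps$ with the index obtained by changing $\eps_j$. Each pair contributes $O(x^{m-j}x^{j+2})$.

(b) If $\eps$ and $\eps'$ first differ at $j$, the first $j$ components agree and the others are $O(x^{j+2})$. Next,
$$g_f=\sum_j\eps_{j+1}\cdots\eps_m\,f_j(\eps_1,\dots,\eps_{j-1}).$$
Every squarefree monomial other than $\eps_1\cdots\eps_m$ has this form, with $j$ its last missing index. So $f\mapsto g_f$ is an isomorphism onto the hyperplane $\sum(-1)^{|\eps|}g(\eps)=0$, both spaces having dimension $2^m-1$. Omitting one coordinate is bijective on this hyperplane.
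\end{proof}

\begin{theorem}\label{sharp}
(1) For every $n\ge1$ there is a family with $n$-dimensional fibers which satisfies $iL_{2^n-1}$ but not $iL_{2^n}$.

(2) For every $n\ge2$ there is a family of isolated hypersurface singularities in $\C^{n+1}$ which satisfies $iL_{2^{n-1}-1}$ but not $iL_{2^{n-1}}$.
\end{theorem}

\begin{proof}
(1) Take $m=n$, and let $X$ be the union of the $2^m$ smooth sheets
$$w=w_\eps,\qquad\gamma_\eps\ell_\eps(u)=yx^{m+1}.$$
Given $2^m-1$ points, assign a sheet to each. Some sheet $\eps^*$ is unused. Choose $f$ with $g_f(\eps)=1/\gamma_\eps$ for $\eps\ne\eps^*$. Then $\partial_y+a_\eps(f)\cdot\partial_u$ is tangent to the sheet $\eps$. For points $p,p'$ on the sheets $\eps,\eps'$ we have $|w_\eps(x)-w_{\eps'}(x)|\lesssim|p-p'|$. So Lemma \ref{tree}(b) gives \eqref{iLr}.

Now take the $2^m$ points $p_\eps$ with a common $x\ne0$ and with $u=0$, $y=0$, $w=w_\eps$. The $u$-part $a_\eps$ of a solution at $p_\eps$ satisfies $\ell_\eps(a_\eps)=x^{m+1}/\gamma_\eps$. The alternating sum is $-x^{m+1}/2$, which contradicts Lemma \ref{tree}(a).

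(2) We realize these sheets, for $m=n-1$, as the fold loci of a hypersurface. Put
$$D=2m+4+\sum_{j=1}^m2^{m-j}(2j+4),\qquad M=D+m+1,$$
and, for generic $\lambda\in\C^m$,
$$F=\prod_\eps\bigl((w-w_\eps)^2-x^{2m+4}\gamma_\eps\ell_\eps(u)\bigr)+yx^M+\sum_{j=1}^m\lambda_ju_j^M.$$
This is monic in $w$, with initial form $w^{2^{m+1}}$ in $(z,w)$. So $|w|\lesssim|z|$ on $X$.

\smallskip
\noindent{\it Local form.} Substitute $u=x\tilde u$ and $w=w_\eps+x^{m+2}\omega$. There are $2^{m-j}$ indices first differing from $\eps$ at $j$. Each of the corresponding factors is $x^{2j+4}$ times a polynomial in $(x,\tilde u,\omega)$ which equals $1$ at $x=\omega=0$. Therefore $F=x^DU_\eps\Phi_\eps$, where $U_\eps=1$ at $x=\omega=0$ and
$$\Phi_\eps=\omega^2-\gamma_\eps\ell_\eps(u)+x^{m+1}\Psi_\eps,\qquad\Psi_\eps=\Bigl(y+\sum\lambda_j\tilde u_j^M\Bigr)\Big/U_\eps.$$
When $\tilde u$ is bounded and $x\to0$, each $\Phi_\eps$ has two roots $\omega$ tending to $0$. These account for all the roots of $F$.

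Since $\partial\Phi_\eps/\partial u_m\ne0$, the fibers are smooth where $u=0$ and $x\ne0$. By Bertini's theorem, $X$ and $X_0$ are smooth where $u\ne0$. So $X$ is a family of isolated hypersurface singularities.

\smallskip
\noindent{\it Failure of $iL_{2^m}$.} The points $p_\eps$ of part (1) lie on $X$. At $p_\eps$ we have $d\Phi_\eps=-\gamma_\eps\ell_\eps(du)+x^{m+1}dy/U_\eps$. So a solution satisfies $\ell_\eps(a_\eps)=x^{m+1}(1/\gamma_\eps+O(x))$. This again contradicts Lemma \ref{tree}(a).

\smallskip
To prove $iL_{2^m-1}$, take at most $2^m-1$ arcs as in Lemma \ref{cluster}. There are two cases.

\smallskip
\noindent{\it Case 1: $|u|\lesssim|x|$ along the arcs.} Then $\tilde u$ has the same limit on all the arcs. Each arc lies on a sheet $\Phi_\eps=0$, and some sheet $\eps^*$ is unused. For $\eps\ne\eps^*$ we look for fields
$$\partial_y+a_\eps(f)\cdot\partial_u+x^{m+2}b_\eps\,\partial_w$$
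which kill $\Phi_\eps$, with $f$ holomorphic in $(x,\tilde u,y)$ and $b_\eps$ holomorphic in $(x,\tilde u,\omega,y)$.

The equation $\partial_\omega\Phi_\eps=0$ defines a smooth graph over $(x,\tilde u,y)$. So $b_\eps$ exists as soon as $(\partial_y+a_\eps(f)\cdot\partial_u)\Phi_\eps$ vanishes on this graph. After division by $x^{m+1}$, that condition reads
$$\gamma_\eps g_f(\eps)-x^{-1}a_\eps(f)\cdot\partial_{\tilde u}\Psi_\eps=\partial_y\Psi_\eps\qquad(\eps\ne\eps^*).$$
The second term is linear in $f$ and divisible by $x$. By Lemma \ref{tree}(b), this is a square linear system which is invertible at $x=0$. So it has a holomorphic solution.

The fiber components of the fields are $O(x^2)$. Let $p,p'$ be two of our points, on the sheets $\eps,\eps'$. Then $|x||\tilde u-\tilde u'|\lesssim|p-p'|$. If $\eps=\eps'$, we also have $|x|^{m+2}|\omega-\omega'|\lesssim|p-p'|$, and the estimate in \eqref{iLr} follows. If $\eps\ne\eps'$, then $\omega,\omega'\to0$ gives
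$$|x|^{m+2}\lesssim|w_\eps(x)-w_{\eps'}(x)|\lesssim|p-p'|,$$
and the estimate follows from Lemma \ref{tree}(b).

\smallskip
\noindent{\it Case 2: $x=o(|u|)$ along the arcs.} Choose $j$ with $|z|\lesssim|u_j|$ on all the arcs. Regard $F=0$ as a family with parameter $\lambda$ and fiber coordinates $(z,w,y)$. Since $\lambda$ is generic, Theorem \ref{generic} and Remark \ref{extra} apply to it, with $g=(z,w)$. They give vectors $v_i\in\C^{n+1}$ and scalars $\beta_i$ such that
$$u_j^M+F_{(z,w)}v_i+F_y\beta_i=0\quad\text{at }p_i,$$
$$|v_i|\lesssim|z_i|,\qquad|\beta_i|\lesssim1,\qquad|v_i-v_l|+|\beta_i-\beta_l|\lesssim|p_i-p_l|.$$
Let $\kappa_i$ be the value of $(x/u_j)^M$ at $p_i$. Then $\kappa_i\to0$ and $|\kappa_i-\kappa_l|\lesssim|z_i-z_l|/|z_i|$. Since $F_y=x^M=\kappa_iu_j^M$ at $p_i$, the vectors $a_i=\kappa_iv_i/(1+\kappa_i\beta_i)$ satisfy \eqref{iLr}.
\end{proof}

\end{document}
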